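# On the observable functions that obey stable laws in intermittent maps with a uniform invariant measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how rough an observable function may be before the stable law fails in intermittent maps that preserve the uniform measure, including the Shinkai–Aizawa and Pikovsky maps. Let $1<\alpha<2$ be the stable exponent, let $1\le p\le\infty$, and let $\omega$ be any modulus of continuity. The stable law is proved to hold for all observables with $L^p$ modulus $O(\omega)$ and finite limits at the indifferent fixed points if and only if $\sum_{k\le n}(n/k)^{1/p}\omega(e^{-k}/n)=o(n^{1/\alpha})$. For continuous observables this means $\omega(t)=o(|\log t|^{-(1-1/\alpha)})$. When the condition fails, some observable in the class has no nondegenerate limit law under any normalisation. Necessary and sufficient conditions are also found in the Gaussian region and at the transition point, for $p\ge2$. The conjecture of Shinkai and Aizawa follows as a special case, with the stable scale parameters in closed form.

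## I. Introduction

Orbits of Hamiltonian systems with a mixed phase space can stay near regular regions for very long times, although the Liouville measure is preserved. Interval maps in which a singular reinjection balances an indifferent fixed point give a tractable model of this situation [1,2]. For one such map, Shinkai and Aizawa [1] conjectured, with numerical support, that the partial sums of three step functions obey stable laws. They also raised the problem of finding the class of observable functions for which such laws hold.

Much is known for regular observables. Aaronson and Denker [3] proved stable laws for Gibbs–Markov maps, and Gouëzel [4] did so for Pomeau–Manneville maps. Hölder observables were treated for the Pikovsky map by Cristadoro, Haydn, Marie and Vaienti [5], and for a broad family of doubly intermittent maps by Coates, Luzzatto and Muhammad [6]. Functional and local versions are available, again for Hölder observables [7,8], and isolated power singularities have been studied as well [4,9]. The three step functions of Ref. [1] are within reach of these methods.

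Rougher observables have been studied mainly in the Gaussian case. There are sufficient conditions for the doubling map [10] and for Besov observables of piecewise expanding maps [11]. For intermittent maps, Lynch [12] obtained the central limit theorem for the modulus of continuity $|\log t|^{-\gamma}$ with $\gamma$ sufficiently large. Some regularity is indispensable, since partial sums of general functions can have essentially arbitrary limit behaviour [13,14]. To our knowledge, the amount of regularity that a stable law requires has not been determined for any intermittent map. Our objective is to determine it exactly, for every $L^p$ norm and every modulus of continuity.

Section II describes the maps and their first return map. Section III recalls two known theorems and states our results. Convergence is proved in Section IV, and the counterexamples that show sharpness are built in Section V. Section VI contains a summary and discussion.

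## II. The model and its first return map

### A. Maps preserving the uniform measure

Fix $B>1$ and put $\alpha=B/(B-1)$. Let $q\in C^1[0,1]\cap C^2(0,1]$ satisfy, for some $b>0$,

$$q(0)=q'(0)=0,\qquad 0<q'<1\ \text{ on }(0,1],\qquad q''(u)\sim bB(B-1)u^{B-2}\quad(u\to0).$$

Write $\ell(u)=u-q(u)$ and $\beta=q(1)$. We consider the odd map $T$ of $I=[-1,1]$ determined by

$$T(q(u))=u-1,\qquad T(\ell(u)-1)=u-1\qquad(0<u<1).$$

The points $\pm1$ are indifferent fixed points. Since $q'+\ell'=1$, the uniform probability measure $\Pr$ on $I$ is exactly invariant. We denote its expectation by $\langle\cdot\rangle$.

The Pikovsky map is the case $q(u)=u^B/(2B)$. The symmetrised map of Ref. [1] is given parametrically by

$$u=at+(1-a)t^B,\qquad q(u)=(1-a)t^B,\qquad a=B/(B+1).\tag{1}$$

Here $q'=t^{B-1}/(1+t^{B-1})$, and our assumptions hold with $b=(1-a)a^{-B}$. In particular, the invariance derived approximately in Ref. [1] is exact.

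Throughout, $C$ and $c$ are positive constants whose values may change. Norms $\|\cdot\|_p$ refer to the uniform probability measure on the interval concerned. **The letters $s,l,j$ always run over powers of two**, $1,2,4,\dots$.

### B. Residence times and distortion

Let $u_k=\ell^k(1)$. Then $u_k\downarrow0$ and $u_{k+1}^{1-B}-u_k^{1-B}\to b(B-1)$, so $u_k\sim\{b(B-1)k\}^{-1/(B-1)}$.

Let $\mu$ be the uniform probability measure on $Y=(0,\beta)$. If $x=q(u)$ with $u\in(u_k,u_{k-1})$, then $Tx,\dots,T^kx$ are negative and only the last of them lies in $-Y$. We call $m(x)=k$ the residence time. It satisfies

$$\mu\{m>k\}=\frac{q(u_k)}\beta\sim\frac A\beta\,k^{-\alpha},\qquad A=b^{1-\alpha}(B-1)^{-\alpha},\qquad \int m\,d\mu=\frac1\beta .\tag{2}$$

For the map (1), $A=\alpha^\alpha/(B+1)$.

Put $G=-T^m$. Because $T$ is odd, the first return map to $Y$ is $F=G^2$. The return time is $\tau=m+m\circ G$.

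The inverse branches of $G$ are $q\circ y_k$ for $k\ge0$, where $y_k(y)=\ell^k(1-y)\in(u_{k+1},u_k)$. Their slopes are at most $\max q'<1$ in absolute value. Also $|(q\circ y_k)'|=|y_k'|-|y_{k+1}'|$.

The oscillation of $\log|y_k'|$ is bounded by the total variation of $\log\ell'$, which is finite. Hence $|y_k'|\le C(u_k-u_{k+1})\le Cu_k^B$. It follows that $\sum_k|(q\circ y_k)'|=1$ and

$$\left|\frac{(q\circ y_k)''}{(q\circ y_k)'}\right|\le C\sum_{i<k}u_i^{2B-2}+Cu_k^{B-1}\le C .$$

Thus $G$ and $F$ preserve $\mu$, and $\bar\tau=\int\tau\,d\mu=2/\beta$.

A *$k$-cylinder* $\Delta$ is the image of an inverse branch $h_\Delta:Y\to\Delta$ of $F^k$. By the chain rule there are $\theta<1$ and $D\ge1$ such that

$$|h_\Delta'|\le\theta^k,\qquad |h_\Delta''|\le D|h_\Delta'|,\qquad D^{-1}\mu(\Delta)\le|h_\Delta'|\le D\mu(\Delta).\tag{3}$$

The last two bounds also hold for the branches of $G$. The Frobenius–Perron operator $L$ of $F$ satisfies $L^kf=\sum_\Delta|h_\Delta'|\,f\circ h_\Delta$ and $L1=1$. It is a contraction on every $L^p$.

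### C. Partial sums and induced sums

For functions $\phi$ on $I$ and $X$ on $Y$, set

$$S_n\phi=\sum_{k<n}\phi\circ T^k,\quad \hat\phi=S_\tau\phi\big|_Y,\quad \Sigma_nX=\sum_{k<n}X\circ F^k,\quad \Sigma_n^*X=\max_{k\le n}|\Sigma_kX| .$$

Almost every orbit enters $Y$, so Kac's formula gives $\int\hat\phi\,d\mu=\bar\tau\langle\phi\rangle$.

Let $\pi(x)$ be the first of the points $x,Tx,\dots$ that lies in $Y$. Let $H(x)$ be the sum of $\phi$ over the points preceding it, and let $\nu_n=S_n1_Y$. Then

$$S_n\phi=(\Sigma_{\nu_n}\hat\phi)(\pi)+H-H\circ T^n .\tag{4}$$

The law of $H\circ T^n$ does not depend on $n$, and $H=0$ if $\phi$ vanishes outside $Y$. Kac's formula, applied to $f\circ\pi$, shows that the law of $\pi$ has the $\mu$-density

$$L\tau/\bar\tau\in[\,2/\bar\tau,\ D\,].\tag{5}$$

This density is Lipschitz by (3).

The map $F$ is mixing (Proposition 1 below), so $T$ is ergodic. Put $N=\lfloor n/\bar\tau\rfloor$. By the ergodic theorem there are integers $k_n\to\infty$, with $k_n=o(n)$, such that $\epsilon_n=\Pr\{|\nu_n-N|>k_n\}\to0$. For large $n$, invariance of $\mu$ and (5) give, for every $X\in L^1$ and $\lambda>0$,

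$$\Pr\{|(\Sigma_{\nu_n}X)(\pi)-(\Sigma_NX)(\pi)|>\lambda\}\le\epsilon_n+2D\lambda^{-1}\|\Sigma^*_{2k_n}X\|_1 .\tag{6}$$

## III. Distributions of partial sums

### A. Two known theorems

By (3), $F$ is a Gibbs–Markov map with full branches. We use the following results, stated for this map.

**Proposition 1** (Aaronson–Denker [3], Gouëzel [15]).

(i) *After increasing $\theta<1$ if necessary, every Lipschitz $f$ satisfies $\|L^kf-\int f\,d\mu\|_\infty\le C\theta^k(\|f\|_\infty+\|f'\|_\infty)$.*

(ii) *Let $X\notin L^2$ be constant on each 1-cylinder. Suppose that centred and rescaled sums of independent copies of $X$ converge to a nondegenerate law. Then $\Sigma_nX$, with the same constants, converges to the same law.*

**Proposition 2** (Maxwell–Woodroofe [16]). *If $X\in L^2$ has mean zero and $\sum_n n^{-3/2}\|\sum_{k<n}L^kX\|_2<\infty$, then $\Sigma_nX/\sqrt n$ converges to a centred, possibly degenerate, Gaussian law.*

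Proposition 2 is their theorem for the Markov chain with transition operator $L$. Its hypothesis holds if $\sum_{k\ge1}k^{-1/2}\|L^kX\|_2<\infty$.

### B. Classes of observable functions and their limit laws

A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. In particular, $\omega(t)/t$ is nonincreasing.

For $1\le p\le\infty$, let $H_p^\omega$ be the class of $\phi\in L^p(I)$ that have finite limits $\phi(\pm1)$ at the fixed points and satisfy

$$\sup_{0<h\le t}\|\phi(\cdot+h)-\phi\|_{L^p[-1,1-h]}=O(\omega(t))\qquad(0<t\le1).$$

For $p=\infty$ these are the continuous functions with modulus $O(\omega)$. For $p<\infty$ discontinuous and unbounded functions are admitted. The left-hand side is comparable, up to constant factors, with

$$K(t,\phi)=\inf_f\{\|\phi-f\|_p+t\|f'\|_p\},$$

where $f$ is absolutely continuous [17, Chap. 6, Theorem 2.4]. We work with $K$, on $I$ and on $Y$.

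Define $\phi_\pm=\phi(\pm1)-\langle\phi\rangle$ and

$$\xi_n(\phi)=\frac{S_n\phi-n\langle\phi\rangle}{\rho_n},\qquad \rho_n=\begin{cases}n^{1/\alpha}&(B>2),\\ \sqrt{n\log n}&(B=2),\\ \sqrt n&(B<2).\end{cases}$$

For $B>2$, we say that $\phi$ *obeys the stable law* if, for all real $z$ and with principal powers,

$$\langle e^{iz\xi_n(\phi)}\rangle\to\exp\Big[-\frac A2\,\Gamma(1-\alpha)\big\{(-iz\phi_+)^\alpha+(-iz\phi_-)^\alpha\big\}\Big].\tag{7}$$

The limit is nondegenerate unless $\phi_+=\phi_-=0$.

**Theorem 1.** *Let $B>2$, let $1\le p\le\infty$, and let $\omega$ be a modulus. Every $\phi\in H_p^\omega$ obeys the stable law if and only if*

$$W_n:=\sum_{k=1}^n\Big(\frac nk\Big)^{1/p}\omega\Big(\frac{e^{-k}}n\Big)=o(n^{1/\alpha}).\tag{8}$$

*Suppose that (8) fails, and let $\phi$ obey (7) with a nondegenerate limit, for example $\phi(x)=x$. Then there is a $\chi\in H_p^\omega$, of mean zero and vanishing outside $Y$, with the following property. For every $\varepsilon\ne0$, no centring and rescaling makes $S_n(\phi+\varepsilon\chi)$ converge to a nondegenerate law.*

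Appendix A shows that (8) is equivalent to

$$\begin{cases}\omega(t)=o\big(|\log t|^{-1/B}\big)\quad(t\to0)&\text{for }p>\alpha,\\[3pt] \displaystyle\sum_{r<k\le e^r}k^{-1/\alpha}\omega(e^{-k})\to0\quad(r\to\infty)&\text{for }p=\alpha,\\[3pt] \omega(t)=o\big(t^{1/p-1/\alpha}\big)\quad(t\to0)&\text{for }p<\alpha.\end{cases}\tag{9}$$

**Theorem 2.** *Let $2\le p\le\infty$, let $\omega$ be a modulus, and put $Q_n=\sum_{k=1}^n k^{-1/2}\omega(e^{-k})$.*

(i) *For $B=2$, $\xi_n(\phi)$ converges in law for every $\phi\in H_p^\omega$ if and only if $Q_n=o(\sqrt{\log n})$. The limit is then centred Gaussian with variance $A(\phi_+^2+\phi_-^2)/2$.*

(ii) *For $B<2$, $\xi_n(\phi)$ converges in law for every $\phi\in H_p^\omega$ if and only if $Q_n$ is bounded. The limit is then centred Gaussian, possibly degenerate.*

*When either condition fails, the counterexample can be taken in $H_\infty^\omega$.*

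Functions of bounded variation lie in $H_2^\omega$ with $\omega(t)=\sqrt t$. The conjecture of Ref. [1] is therefore a special case. Its parameters are computed in Appendix B.

## IV. Convergence of the partial sums

We often use the following comparison, proved in Appendix A. For fixed $0\le\gamma\le1$ and $c>0$, uniformly in $n$ and $0<t\le1$,

$$\sum_{k=1}^nk^{-\gamma}\omega(te^{-k})\asymp\sum_{s\le n}s^{1-\gamma}\omega(te^{-cs}).\tag{10}$$

### A. Smoothing by the Frobenius–Perron operator

The induced function $\hat\phi$ generally has a heavy tail. The first lemma shows that one application of $L$ removes the effect of long residence times, and that further applications improve the modulus.

**Lemma 1.** *After increasing $\theta<1$, the following holds. If $\|\phi\|_p\le1$ and $K(t,\phi)\le\omega(t)$ on $(0,1]$, then*

$$K(t,L^k\hat\phi)\le C\omega(\theta^kt)\qquad(k\ge1,\ 0<t\le1),$$

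*where $C$ does not depend on $\phi$.*

*Proof.* For $f$ on $I$ and $p<\infty$, Hölder's inequality gives $|L\hat f|^p\le(L\tau)^{p-1}L\big(\widehat{|f|^p}\big)$. By (5) and Kac's formula, $\|L\hat f\|_p\le C\|f\|_p$. For $p=\infty$ this bound follows directly from (5).

If $\Delta$ is a 1-cylinder and $i<\tau|_\Delta$, then $T^i\circ h_\Delta$ is a composition of inverse branches of $T$. Its slope is therefore at most one. Termwise differentiation and (3) give $|(L\hat f)'|\le L\widehat{|f'|}+DL\widehat{|f|}$. Thus

$$\|L\hat f\|_p\le C\|f\|_p,\qquad \|(L\hat f)'\|_p\le C(\|f\|_p+\|f'\|_p).\tag{11}$$

Next let $f$ be absolutely continuous on $Y$ with mean zero, so that $\|f\|_\infty\le\|f'\|_1$. Let $\bar f$ be obtained by averaging $f$ over each $k$-cylinder. By (3), $|L^k(f-\bar f)|\le\theta^k\|f'\|_1$, and $L^k\bar f$ has Lipschitz norm at most $C\|f\|_\infty$. Proposition 1(i) yields $\|L^{2k}f\|_\infty\le C\theta^k\|f'\|_1$.

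We also have $|(L^if)'|\le\theta^iL^i|f'|+DL^i|f|$ for every $i$. Apply this first to $f$ with $i=2k$, and then to $L^{2k}f$ with $i=k,k+1,k+2$. After increasing $\theta$ we obtain

$$\|(L^kf)'\|_p\le C\theta^k\|f'\|_p\qquad(k\ge0).\tag{12}$$

Since $L1=1$, the assumption of mean zero can be dropped in (12).

Finally put $t'=\theta^kt$, and choose $f$ on $I$ with $\|\phi-f\|_p+t'\|f'\|_p\le2\omega(t')$. Then $\|f\|_p\le C$. By (11) and (12),

$$K(t,L^k\hat\phi)\le\|L^k(\hat\phi-\hat f)\|_p+t\|(L^k\hat f)'\|_p\le C\{\omega(t')+t'\}\le C\omega(t').\qquad\square$$

### B. Maximal inequalities

For real $M\ge1$ define the norm

$$[X]_M=\inf\{M\|X_1\|_1+\sqrt M\|X_2\|_2:\ X=X_1+X_2\}.$$

It is monotone in $|X|$, and $\|X\|_1\le[X]_M\le\sqrt M\|X\|_2$. The next lemma adapts the dyadic martingale method of Peligrad and Utev [18] to this norm.

**Lemma 2.** *For $X\in L^1(Y)$,*

$$\|\Sigma_n^*X\|_1\le C[X]_n+C\sum_{s\le n}s\,[L^sX]_{n/s},\tag{13}$$

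$$\|\Sigma_n^*X\|_2\le C\sqrt n\,\Big(\|X\|_2+\sum_{s\le n}\sqrt s\,\|L^sX\|_2\Big).\tag{14}$$

*Proof.* Let $\Pi_sf=f-(L^sf)\circ F^s$. Then $L^s\Pi_sf=0$. For $s\le n$, the sum $\Sigma_n\Pi_sf$ therefore splits, by residues modulo $s$, into $s$ sums of at most $2n/s$ reversed martingale differences. Doob's inequality gives

$$\|\Sigma_n^*\Pi_sf\|_2\le Cs\sqrt{n/s}\,\|f\|_2 .$$

Trivially $\|\Sigma_n^*\Pi_sf\|_1\le2n\|f\|_1$. Together these give $\|\Sigma_n^*\Pi_sf\|_1\le Cs[f]_{n/s}$.

Now use $X=\Pi_1X+(LX)\circ F$, and then $L^sX=\Pi_sL^sX+(L^{2s}X)\circ F^s$ for $s=1,2,\dots,s_*$. Here $s_*$ is the largest power of two not exceeding $n$. Composition with $F$ preserves norms. The remainder contributes at most $n\|L^{2s_*}X\|\le n\|L^{s_*}X\|$ in either norm. Since $n<2s_*$, it is absorbed by the term $s=s_*$. $\square$

We also need an embedding estimate of Ul'yanov's type [19].

**Lemma 3.** *If $X$ has mean zero on $Y$ or on $I$, then*

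$$[X]_M\le C\sqrt M\sum_{l\le M}l^{1/p-1/2}K(1/l,X).$$

*Proof.* Let $E_l$ average over $l$ equal subintervals. The Poincaré inequality gives $\|X-E_lX\|_p\le CK(1/l,X)$. Since $E_1X=0$, the term $l=1$ settles the case $p\ge2$.

For $p<2$, let $l_*$ be the largest power of two not exceeding $M$, and write

$$X=(X-E_{l_*}X)+\sum_{l<l_*}(E_{2l}X-E_lX).$$

A step function with $2l$ equal steps satisfies $\|f\|_2\le(2l)^{1/p-1/2}\|f\|_p$, which bounds the sum. Cutting any $f$ at height $M^{1/p}\|f\|_p$ shows that $[f]_M\le2M^{1/p}\|f\|_p$, which bounds the first term. $\square$

### C. Proof of sufficiency

We may assume $\langle\phi\rangle=0$.

*Step 1.* For $B\ge2$ we claim that

$$[\phi]_n+\sum_{s\le n}s\,[L^s\hat\phi]_{n/s}=o(\rho_n).\tag{15}$$

Let $B>2$. By Lemmas 1 and 3, with $j=sl$, the sum is at most

$$C\sum_{s\le n}\sum_{l\le n/s}\sqrt{ns}\;l^{1/p-1/2}\omega(\theta^s/l)=C\sum_{j\le n}\sqrt{\frac nj}\,\sum_{s\le j}s\Big(\frac js\Big)^{1/p}\omega\Big(\frac{s\theta^s}j\Big).$$

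Since $s\theta^s\le Ce^{-cs}$, (10) bounds this by $C\sum_{j\le n}\sqrt{n/j}\,W_j$. Lemma 3 gives the same bound for $[\phi]_n$, because $j^{1/p}\omega(1/j)\le CW_j$. As $1/\alpha>1/2$, condition (8) makes this bound $o(n^{1/\alpha})$.

For any $B$ and $p\ge2$, Lemma 1 with $t=1$ and (10) give

$$\|L^k\hat\phi\|_2\le C\omega(\theta^k),\qquad\sum_{s\le n}\sqrt s\,\|L^s\hat\phi\|_2\le CQ_n.\tag{16}$$

For $B=2$, the left-hand side of (15) is therefore $O(\sqrt n\,Q_n)=o(\rho_n)$.

*Step 2.* Still for $B\ge2$, we compare $\phi$ with a step function, as is done for Hölder observables in Refs. [4,7]. Put

$$\phi_0=\phi_-1_{[-1,0)}+\phi_+1_{(0,1]}-\beta^{-1}(\phi_-+\phi_+)1_Y .$$

Then

$$\hat\phi_0=\phi_-(m-\beta^{-1})+\phi_+(m\circ G-\beta^{-1}).$$

This function has mean zero and is constant on 1-cylinders. By (3), $L\hat\phi_0$ is Lipschitz, so $\sum_{s\le n} s[L^s\hat\phi_0]_{n/s}=O(\sqrt n)$ by Proposition 1(i). Cutting $\tau$ at height $\rho_n$ and using (2) gives $[\tau]_n\le C\rho_n$.

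Let $f=\phi-\phi_0$ and $\epsilon>0$. Outside a compact interval $I_\epsilon\subset(-1,1)$ we have $|f|\le\epsilon$. Between two returns to $Y$, an orbit spends a bounded number of steps in $I_\epsilon$. By Kac's formula, the operator $g\mapsto\widehat{g1_{I_\epsilon}}$ is therefore bounded from $L^1$ to $L^1$ and from $L^2$ to $L^2$. Hence

$$[\hat f]_n\le\epsilon[\tau]_n+C_\epsilon[f]_n\le C\epsilon\rho_n+o(\rho_n),$$

where we used (15) and $[\phi_0]_n=O(\sqrt n)$. Since $\epsilon$ is arbitrary, (13) and (15) give

$$\|\Sigma_n^*(\hat\phi-\hat\phi_0)\|_1=o(\rho_n),\qquad\|\Sigma_n^*\hat\phi\|_1=O(\rho_n).\tag{17}$$

*Step 3.* We find the limit of $\Sigma_n\hat\phi/\rho_n$ under $\mu$. Let $B\ge2$. If $\phi_+=\phi_-=0$, the limit is zero by (17).

Otherwise, bounded distortion gives $\mu\{m>t,\ m\circ G>t\}=O(t^{-2\alpha})$. The tails of the two terms of $\hat\phi_0$ therefore add:

$$t^\alpha\mu\{\pm\hat\phi_0>t\}\to\frac A\beta\big\{\max(\pm\phi_+,0)^\alpha+\max(\pm\phi_-,0)^\alpha\big\}.$$

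We apply the classical theorem for independent sums with these tails [20, Chap. XVII], then Proposition 1(ii), and then (17). The result is that $\Sigma_n\hat\phi/\rho_n$ converges to the law in (7) or in Theorem 2(i), with $A/\beta$ in place of $A/2$.

If $B<2$, then $\tau\in L^2$, and the splitting in Step 2 shows that $\hat\phi\in L^2$. By (16) and (10), Proposition 2 applies. The bound $\|\Sigma_n^*\hat\phi\|_1=O(\rho_n)$ follows from (14).

*Step 4.* We return to $T$. Since $\rho_{2k_n}=o(\rho_n)$, (4) and (6) show that $\xi_n(\phi)-(\Sigma_N\hat\phi)(\pi)/\rho_n\to0$ in probability.

For fixed $k$, replacing $\pi$ by $F^k\pi$ changes the sum by a quantity bounded in $L^1$. The density of $F^k\pi$ tends uniformly to one as $k\to\infty$, by (5) and Proposition 1(i). Hence the limit is the same as under $\mu$.

Finally, $\rho_N/\rho_n\to(\beta/2)^{1/\min(\alpha,2)}$. For $B\ge2$ this turns $A/\beta$ into $A/2$. This proves sufficiency in both theorems. $\square$

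## V. Observable functions without a limit law

Suppose now that the relevant condition fails. All three conditions hold when $\omega(t)=O(t)$, so we have $\omega(t)/t\to\infty$ as $t\to0$.

### A. Superposition of scales

Since $m$ has a finite mean, the partition into 1-cylinders has finite entropy $h_0$. The partition into $k$-cylinders has entropy at most $kh_0$. Let $\mathcal G_k$ be the union of the $k$-cylinders with $\mu(\Delta)\ge e^{-\Lambda k}$, where $\Lambda\ge2h_0$ is a constant. Markov's inequality gives

$$\mu(Y\setminus\mathcal G_k)\le h_0/\Lambda\le1/2.\tag{18}$$

Functions on $Y$ are extended to $I$ by zero. We fix a Lipschitz function $\zeta\ge0$ on $I$ that vanishes outside $Y$ and has $\int\zeta\,d\mu=1$.

**Lemma 4.** *Let $0<\delta\le1$, and let $s_0\le s_1$ be powers of two. Put $\delta_s=\delta e^{-(\Lambda+1)s}$ and*

$$d_s=\omega(\delta_s)-\omega(\delta_{2s})\quad(s_0\le s<s_1),\qquad d_{s_1}=\omega(\delta_{s_1}).$$

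*If $\|\Psi_s\|_p\le C$ and $\|\Psi_s'\|_p\le Ce^{\Lambda s}/\delta$, then $\psi=\sum d_s\Psi_s$ satisfies $\|\psi\|_p\le C\omega(\delta_{s_0})$ and $K(t,\psi)\le2C\omega(t)$. Moreover, for $\gamma>0$,*

$$\sum d_ss^\gamma\ge(1-2^{-\gamma})\sum s^\gamma\omega(\delta_s).\tag{19}$$

*Proof.* We have $K(t,\Psi_s)\le C\min(1,e^{-s}t/\delta_s)$. The coefficients with $\delta_s\le t$ telescope to at most $\omega(t)$. For the others, concavity gives $d_st/\delta_s\le\omega(t)$, and $\sum e^{-s}<1$. The bound on $\|\psi\|_p$ also follows by telescoping. Summation by parts gives (19). $\square$

The next lemma glues such functions together at widely separated scales, in the spirit of Refs. [13,14].

**Lemma 5.** *Let $r_n/\sqrt n\to\infty$. For $n$ in an infinite set $\mathcal N$, let $\chi_n$ be Lipschitz on $I$, of mean zero and zero outside $Y$. Assume $K(t,\chi_n)\le C\omega(t)$ and $\|\chi_n\|_p\to0$. Then there are $n_1<n_1'<n_2<n_2'<\cdots$, with $n_i\in\mathcal N$, such that $\chi=\sum_i(-1)^i\chi_{n_i}$ belongs to $H_p^\omega$ and*

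$$\|S_{n_i}\chi-(-1)^iS_{n_i}\chi_{n_i}\|_1=o(r_{n_i}),\qquad\|S_{n_i'}\chi\|_1=o(r_{n_i'}).$$

*Proof.* Let $f_i$ be the $i$th partial sum of the series. Since $|S_nf_i|\le(\Sigma_n^*f_i)(\pi)$, (14) and Proposition 1(i) give $\|S_nf_i\|_1=O(\sqrt n)$ for fixed $i$.

Start with $t_1=n_0'=1$ and make the following choices in turn:

- Choose $n_i>n_{i-1}'$ in $\mathcal N$ with $\|S_{n_i}f_{i-1}\|_1\le r_{n_i}/i$ and $\|\chi_{n_i}\|_p\le2^{-i}\min\{\omega(t_i),1/n_{i-1}'\}$.
- Choose $n_i'>n_i$ with $\|S_{n_i'}f_i\|_1\le r_{n_i'}/i$.
- Choose $t_{i+1}<t_i$ such that $t\|\chi_{n_i}'\|_p\le2^{-i}\omega(t)$ for $t\le t_{i+1}$.

Then $K(t,\chi_{n_i})\le2^{-i}\omega(t)$ outside $(t_{i+1},t_i)$. These intervals are disjoint, so $K(t,\chi)\le(C+1)\omega(t)$. Finally, $\|S_n(\chi-f_i)\|_1\le1$ for $n\le n_i'$. $\square$

### B. The non-Gaussian region

We construct a nonnegative observable that has a large mean but is often not seen at all during the first $n$ steps.

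Given $n$, take an interval $J\subset Y$ with $\mu(J)=1/(4Dn)$. Let $v$ be the symmetric tent function of height one on $J$. Put

$$f_k=1_{\mathcal G_k}\,v\circ F^k,\qquad P_s=\max_{0\le k<s}f_k\qquad(s\le n).$$

Each $f_k$ vanishes at the ends of the $k$-cylinders. By (3) it is Lipschitz on $I$, with constant at most $Cne^{\Lambda k}$. The set $\{P_s>0\}$ has measure at most $s/n$. Hence $\Psi_s=(n/s)^{1/p}P_s$ satisfies the hypotheses of Lemma 4 with $\delta=1/n$.

We next estimate the mean of $P_s$. All but at most two of the $k$-cylinders that meet $J$ are contained in $J$. Thus $L^k1_J\le D\mu(J)+2\theta^k$, and

$$\|\Sigma_i1_J\|_2^2\le2i\mu(J)\sum_{k<i}\{D\mu(J)+2\theta^k\}\le Ci/n\qquad(i\le2n).\tag{20}$$

By (3) and (18), $\int f_k\,d\mu=\int v\,L^k1_{\mathcal G_k}\,d\mu\ge c/n$. Also $\sum_{k<s}f_k\le P_s\,\Sigma_s1_J$ and $P_s^2\le P_s$. The Cauchy–Schwarz inequality now gives $(cs/n)^2\le(Cs/n)\int P_s\,d\mu$. Therefore $\int P_s\,d\mu\asymp s/n$.

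Let $\psi_n=\sum_{s\le n}d_s\Psi_s$, and put $V_n=n^{1/p}\sum_{s\le n}d_ss^{1-1/p}$. An orbit visits $Y$ at most $n$ times in $n$ steps, so $S_nP_s\le s\,(\Sigma_{2n}1_J)(\pi)$. Using (5) and (20), we obtain

$$n\langle\psi_n\rangle\asymp V_n,\qquad\|S_n\psi_n\|_2\le CV_n,\qquad\Pr\{S_n\psi_n=0\}\ge1-2nD\mu(J)=\tfrac12.\tag{21}$$

For $p>1$, (19) and (10) give $V_n\ge cW_n$. For $p=1$ we have $V_n=n\omega(\delta_1)\ge cn\omega(1/n)$, and we use the last line of (9). In either case, failure of (8) gives an $\eta>0$ such that $V_n\ge\eta\rho_n$ on an infinite set $\mathcal N$.

For $n\in\mathcal N$ put

$$\chi_n=\frac{\eta\rho_n}{V_n}\Big(\psi_n-\zeta\int\psi_n\,d\mu\Big).$$

By Lemma 4, these functions satisfy the hypotheses of Lemma 5. Moreover,

$$\xi_n(\chi_n)=\frac\eta{V_n}\Big(S_n\psi_n-n\langle\psi_n\rangle\,\frac{\bar\tau S_n\zeta}n\Big),$$

and $\bar\tau S_n\zeta/n\to1$ boundedly almost everywhere. By (21), $\xi_n(\chi_n)$ is bounded in $L^2$, and it is at most $-c$ with probability at least $1/2-o(1)$. Its mean is zero.

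Let $\phi$ be as in the second part of Theorem 1. Thin out $\mathcal N$ so that $(\xi_n(\phi),\xi_n(\chi_n))$ converges in law to a pair $(Z,R)$. Then $Z$ is centred and stable, with $\Pr\{|Z|>x\}\sim Cx^{-\alpha}$. The variable $R$ is centred, square integrable and not almost surely zero.

Apply Lemma 5 with $r_n=\rho_n$. Along suitable subsequences, $\xi_n(\phi+\varepsilon\chi)$ converges in law to each of

$$Z,\qquad Z+\varepsilon R,\qquad Z-\varepsilon R .$$

Since $R\in L^2$ and $\alpha<2$, all three have the tail $Cx^{-\alpha}$ with the same constant.

Suppose that some normalisation of $S_n(\phi+\varepsilon\chi)$ had a nondegenerate limit. By the convergence of types theorem [20, Chap. VIII], $Z\pm\varepsilon R$ would have the law of $a_\pm Z+b_\pm$ with $a_\pm>0$. The tails force $a_\pm=1$, and the means force $b_\pm=0$. But the strictly convex function $g(x)=\sqrt{1+x^2}$ satisfies

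$$E\,g(Z+\varepsilon R)+E\,g(Z-\varepsilon R)>2E\,g(Z),$$

and all three expectations are finite. This is a contradiction.

The function $\phi(x)=x$ lies in every $H_p^\omega$, and it obeys (7) by Section IV with $\omega(t)=t$. This completes the proof of Theorem 1. $\square$

### C. The Gaussian region and the transition point

Here $Q_n\to\infty$, and we take $p=\infty$. We build functions at different scales that are all correlated with one martingale.

Let $w(y)=y-(L\,\mathrm{id})(Fy)$ and $M_k=\Sigma_kw$. The function $w$ is bounded, is not almost everywhere zero, and satisfies $Lw=0$. Hence $\|M_k\|_2=\sqrt k\|w\|_2$. Burkholder's inequality gives $\|M_k\|_4\le C\sqrt k$, and Hölder's inequality then gives $\|M_k\|_1\ge c\sqrt k$.

By (18) and the Cauchy–Schwarz inequality, we can fix $\Lambda$ so large that $\int_{\mathcal G_s}|M_s|\,d\mu\ge c\sqrt s$ for all $s$. By (3), the oscillation of $M_s$ on any $s$-cylinder is at most $C$.

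Let $\epsilon_\Delta$ be the sign of $M_s$ at a chosen point of the $s$-cylinder $\Delta$. Put

$$\tilde\Psi_s=\sum_{\Delta\subset\mathcal G_s}\epsilon_\Delta1_\Delta\;\zeta\circ F^s,\qquad\Psi_s=\tilde\Psi_s-\zeta\int\tilde\Psi_s\,d\mu .$$

The functions $\Psi_s$ have mean zero and satisfy the hypotheses of Lemma 4 with $\delta=1$.

Since $\int_\Delta\zeta\circ F^s\,d\mu\asymp\mu(\Delta)$, we have $\int\tilde\Psi_sM_s\,d\mu\ge c\sqrt s-C$. The functions $L^s\tilde\Psi_s=\zeta\sum\epsilon_\Delta|h_\Delta'|$ have bounded Lipschitz norms. Proposition 1(i) therefore gives

$$\sum_{k\ge s}\Big|\int\tilde\Psi_s\;w\circ F^k\,d\mu\Big|+\sum_{k\ge0}\Big|\int\zeta\;w\circ F^k\,d\mu\Big|\le C .$$

Consequently $\int\Psi_sM_k\,d\mu\ge c\sqrt s$ for all large $s$ and all $k\ge s$.

Choose $s_0=s_0(n)\to\infty$ so slowly that $Q_{s_0}=o(Q_n)$, and let $\chi_n=\sum_{s_0\le s\le N}d_s\Psi_s$. These functions satisfy the hypotheses of Lemma 5. Note that $Q_N\asymp Q_n$, and that $L^iM_i=0$. By (19) and (10),

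$$\int\Sigma_N\chi_n\cdot M_{2N}\,d\mu=\sum_{i<N}\int\chi_nM_{2N-i}\,d\mu\ge cnQ_n .$$

On the other hand, (14) and (16) give $\|\Sigma_k^*\chi_n\|_2\le C\sqrt k\,Q_k$, uniformly in $n$.

Put $X=\Sigma_N\chi_n/(\sqrt n\,Q_n)$, so that $\|X\|_2\le C$. Hölder's inequality with exponents $2,4,4$ shows that

$$c\le n^{-1/2}\int XM_{2N}\,d\mu\le C\lambda+C\mu\{|X|>\lambda\}^{1/4}\qquad(\lambda>0).$$

We fix a small $\lambda$ and apply (4)–(6). The error in (6) is at most $\epsilon_n+C\sqrt{k_n/n}$, which tends to zero. Thus, for large $n$,

$$\Pr\{|S_n\chi_n|>c\sqrt n\,Q_n\}\ge c .$$

For $B<2$, Lemma 5 with $r_n=\sqrt n\,Q_n$ gives a $\chi\in H_\infty^\omega$ for which $\xi_n(\chi)$ is not tight.

For $B=2$, we apply Lemma 5 with $r_n=\rho_n$ on an infinite set where $Q_n\ge\eta\sqrt{\log n}$. Then $\xi_n(\chi)$ tends to zero in probability along $n_i'$, but not along $n_i$.

Since $H_\infty^\omega\subset H_p^\omega$, Theorem 2 is proved. $\square$

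## VI. Summary and discussion

We have classified all the classes $H_p^\omega$ on which the stable law holds in the region $B>2$. For continuous observables, the modulus $|\log t|^{-\gamma}$ is admissible exactly when $\gamma>1/B$. Since $1/B<1/2$, the stable law extends far beyond the Hölder and Dini classes. Stronger intermittency allows rougher observables. For $B\le2$ the corresponding threshold is $\gamma>1/2$.

The exponent $p=\alpha$ is a genuine borderline. For $\omega(t)\asymp|\log t|^{-1/B}(\log|\log t|)^{-\gamma}$, condition (9) requires $\gamma>0$ when $p>\alpha$, but $\gamma>1$ when $p=\alpha$. For $p<\alpha$, no logarithmic modulus suffices.

The counterexamples vanish near both indifferent fixed points. The failure therefore comes from the chaotic part of the motion: a rough observable can record that an orbit will visit a small set many steps later, and it records the same visit many times.

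In Theorem 2(ii), sufficiency is an application of the Maxwell–Woodroofe theorem once Lemma 1 is available. Their condition was already known to be optimal among general stationary sequences [18]. Section V C shows that the resulting condition on $\omega$ is optimal for a fixed map and continuous observables.

We have not treated $p<2$ in the region $B\le2$. The infinitely flat fixed points needed for the log-Weibull statistics discussed in Ref. [1] also lie outside our assumptions.

## Appendix A: Dyadic sums and the three forms of the criterion

To prove (10), denote its right-hand side by $U(c)$. Grouping the integers $k$ into the blocks $[s,2s)$, and then into the blocks $(s/2,s]$, shows that the left-hand side lies between $U(1)/2$ and $U(1)$.

The function $U$ is nonincreasing in $c$. For $s\ge2$, the term $s$ of $U(c/2)$ is at most twice the term $s/2$ of $U(c)$. For $s=1$, concavity gives $\omega(te^{-c/2})\le e^{c/2}\omega(te^{-c})$. Hence $U(c/2)\asymp U(c)$, and (10) follows.

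We now prove that (8) and (9) are equivalent.

*Case $p>\alpha$.* We have $W_n\ge n\,\omega(e^{-2n})$, so (8) implies $\omega(e^{-k})=o(k^{1/\alpha-1})=o(k^{-1/B})$. Conversely, insert this estimate in $W_n\le n^{1/p}\sum_{k\le n}k^{-1/p}\omega(e^{-k})$. The result is $o(n^{1/\alpha})$ because $1/\alpha>1/p$.

*Case $p<\alpha$.* The term $k=1$ of (8) gives $\omega(t)=o(t^{1/p-1/\alpha})$. Conversely, this estimate gives $W_n\le o(n^{1/\alpha})\sum_ke^{-k(1/p-1/\alpha)}$.

*Case $p=\alpha$.* Let $w_r$ be the sum in (9), and put $r=\lfloor\log n\rfloor$. Then

$$n^{-1/\alpha}W_n\asymp\sum_{r<k\le r+n}(k-r)^{-1/\alpha}\omega(e^{-k}).$$

This sum is at least $w_r$. For large $r$, its terms with $k\le2r$ total at most $Cr^{1-1/\alpha}\omega(e^{-r})\le Cw_{\lfloor r/2\rfloor}$. The remaining terms total at most $2w_{2r}$. Thus (8) holds exactly when $w_r\to0$.

## Appendix B: The parameters for the three step functions

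For the map (1), the observables of Ref. [1] are $\phi_1=1_{\{|x|<1-a\}}$, $\phi_2=1-\phi_1$ and $\phi_3=\operatorname{sgn}x$. Their centred values at the fixed points are

$$(\phi_1)_\pm=-\frac1{B+1},\qquad(\phi_2)_\pm=\frac1{B+1},\qquad(\phi_3)_\pm=\pm1 .$$

Let $B>2$, and write the limit in (7) as $\exp\{-(cz)^\alpha e^{i\pi\gamma/2}\}$ for $z>0$. We obtain the conjectured skewness parameters $\gamma_1=\alpha-2$, $\gamma_2=2-\alpha$ and $\gamma_3=0$. The scale parameters, which were fitted numerically in Ref. [1], are

$$c_1=c_2=\frac{\alpha\,|\Gamma(1-\alpha)|^{1/\alpha}}{(B+1)^{1+1/\alpha}},\qquad c_3=\alpha\left\{\frac{\Gamma(1-\alpha)\cos(\pi\alpha/2)}{B+1}\right\}^{1/\alpha}.$$

At the point $B=2$, which the conjecture leaves out, Theorem 2 gives the variances $4/27$, $4/27$ and $4/3$.

For $B<2$ the Gaussian limits are nondegenerate. Indeed, each centred observable induces an unbounded function $X$ that is constant on 1-cylinders. The function $f=\sum_{k\ge1}L^kX$ is bounded. Hence $X+f-f\circ F$ is a nonzero element of the kernel of $L$, and the limit variance is $\|X+f-f\circ F\|_2^2/\bar\tau>0$.
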